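# Canonical transformation between bosons and pseudoparticles in an interacting bosonic gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the generator of the canonical transformation which relates the bosons of the repulsive $\delta$-function gas on a ring to its fermionic Bethe-ansatz pseudoparticles. The operator $A$ which changes the logarithm of the coupling at fixed pseudomomenta is a commutator, $A=[\Omega,H]$, and we give $\Omega$ in closed form in terms of the inverse Gaudin matrix. Both operators are bounded on the *whole* Hilbert space of $N$ bosons on a ring of length $L$. At fixed density and coupling their norms are of exact order $N^2$ and $NL^2$, respectively. It follows that a ramp of the coupling of duration $T$ reproduces the transformation, up to dynamical phases, with an error of order $N^3L^2/T$ in operator norm. No gap condition and no energy cutoff are needed. This expresses the pseudoparticle operators as limits of formulas which contain boson fields only.

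## I. INTRODUCTION

Landau's picture of a quantum liquid rests on adiabatic continuity: the states of the interacting system inherit their labels from those of a free one as the interaction is changed slowly. For highly excited states this is hard to justify. The levels are then exponentially dense in the number of particles, and perturbation theory contains denominators over which one has no control. One-dimensional systems solvable by the Bethe ansatz (BA) offer a setting in which the idea can be tested at all energies.

The simplest example is the gas of bosons with a repulsive $\delta$-function potential of strength $c$. Girardeau [1] mapped the case $c=\infty$ onto free fermions. Lieb and Liniger [2] and Yang and Yang [3] showed that the eigenstates carry fermionic quantum numbers for every $c>0$, and Dorlas [4] later proved that these states are complete. Castro Neto, Lin, Chen, and Carmelo [5] associated fermionic *pseudoparticle* operators with the quantum numbers and wrote the Hamiltonian as that of a Landau liquid. They noted that a canonical transformation must connect the bosonic and pseudoparticle operators, and left its closed form as an open question.

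Several partial answers are known. On the infinite line one has the quantum Gelfand-Levitan expansion [6] and a differential Fermi-Bose map [7]. The Cheon-Shigehara duality [8] leads to fermions which still scatter with momentum transfer, and which are therefore not the pseudoparticles. On the ring there are determinant formulas for individual matrix elements of the fields [9,10], but these do not bound the transformation as an operator.

In its infinitesimal form the problem is that of finding Kato's generator [11], now called the adiabatic gauge potential. Pandey *et al.* [12] observed numerically that its state-averaged norm grows only polynomially with size along integrable directions of spin chains. Polynomial bounds were derived for perturbations of free fermions [13], and the generator is known in the Luttinger-liquid approximation [14]. In infinite systems, integrable deformations are generated formally by boost and bilocal operators [15], for which finite rings were found to lack simple counterparts [13,16]. Slow changes of the coupling have been studied state by state and hydrodynamically [17]. Lutz *et al.* [18] proposed to prepare excited states of integrable models adiabatically with auxiliary Hamiltonians, and gave numerical evidence of efficiency in an interacting case. We know of no closed form or operator-norm bound for the generator of the present model.

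In this paper we obtain both, for every $N$ and every repulsive coupling. There are three results.

1. The generator is *exactly* a commutator of the Hamiltonian with an explicit operator, Eqs. (14) and (15).
2. The two operators are bounded, with no restriction on the energy, and their growth with $N$ is determined up to constant factors, Eqs. (22) and (32).
3. The time evolution under the bosonic Hamiltonian itself realizes the transformation, in operator norm and in a time polynomial in $N$, Eqs. (36) and (38).

The material is arranged as follows. In Sec. II we introduce the pseudoparticle basis as a function of the coupling. The generator is derived in Sec. III and bounded in Sec. IV. In Sec. V we show that the bounds have the right order. Adiabatic continuity and the bosonic expression of the pseudoparticles are the subject of Sec. VI. Concluding remarks follow in Sec. VII.

## II. THE PSEUDOPARTICLE BASIS AT ARBITRARY COUPLING

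We consider $N\ge2$ bosons on a ring of length $L$, with

$$
H=-\sum_j\frac{\partial^2}{\partial x_j^2}+2c\sum_{j<l}\delta(x_j-x_l)
=\int dx\,\big(\partial_x\phi^\dagger\partial_x\phi+c\,\phi^\dagger\phi^\dagger\phi\phi\big).\tag{1}
$$

We write $n=N/L$ and $\gamma=c/n$. In estimates we assume $\gamma\ge\gamma_0>0$, and $C$ denotes constants which depend on $\gamma_0$ *only*.

A bosonic wave function is fixed by its values on $S=\{-L/2<x_1<\dots<x_N<L/2\}$, and we take $L^2(S)$ as the Hilbert space. The Hamiltonian is defined by the form

$$
h(f,g)=\int_S\nabla\bar f\cdot\nabla g+cV(f,g),\qquad
V(f,g)=\sum_{j=1}^{N-1}\int_{x_j=x_{j+1}}\bar f g ,\tag{2}
$$

where each contact integral runs over the $N-1$ remaining coordinates. The form domain $\mathcal Q$ consists of the functions in $H^1(S)$ with $f(-L/2,x')=f(x',L/2)$. It does not depend on $c$. By Green's formula, an entire function $f$ of $x$ belongs to the domain of $H$, with $Hf=-\Delta f$, if it satisfies the contact conditions

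$$
(\partial_{x_{j+1}}-\partial_{x_j})f=cf\quad\text{at }x_j=x_{j+1}\tag{3}
$$

and has a vanishing jump

$$
(Jf)(y,x')\equiv f(x',L/2+y)-f(-L/2+y,x').\tag{4}
$$

Let $\theta(k)=2\tan^{-1}(k/c)$, $K(k)=\theta'(k)=2c/(c^2+k^2)$, and $k_{ab}=k_a-k_b$. For *arbitrary* real rapidities $k=(k_1,\dots,k_N)$ the BA wave function is

$$
u(k;x)=\sum_{\sigma\in S_N}\operatorname{sgn}\sigma\,
\exp\Big[i\sum_jk_{\sigma j}x_j-\frac i2\sum_{j<l}\theta(k_{\sigma j}-k_{\sigma l})\Big].\tag{5}
$$

It is antisymmetric in $k$ and obeys $-\Delta u=Eu$ with $E=|k|^2$. It also obeys Eq. (3), as one sees by pairing the permutations which differ by the transposition $(j,j+1)$ and using $k\cot[\theta(k)/2]=c$.

The pseudomomenta are

$$
q_a=k_a+\frac1L\sum_b\theta(k_{ab}).\tag{6}
$$

Their Jacobian is the Gaudin matrix

$$
G=\frac{\partial q}{\partial k}=1+\frac1L\sum_{a<b}K(k_{ab})\,(e_a-e_b)(e_a-e_b)^T\ \ge 1,\tag{7}
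$$

where $e_a$ are the unit vectors. Thus $k\mapsto q$ is the gradient of a uniformly convex function [3]. It is an analytic diffeomorphism of $\mathbb R^N$ which commutes with permutations. We put $R=G^{-1}$ and $Z=L^N\det G$.

Sorting the terms of Eq. (5) by the rapidity $k_a$ of the first or last particle gives

$$
u(k;-L/2+y,x')=\sum_a e^{-iLq_a/2}w_a,\qquad Ju=\sum_a s(q_a)\,w_a.\tag{8}
$$

Here $s(q)=(-1)^{N-1}e^{iLq/2}-e^{-iLq/2}$, and $w_a$ is $(-1)^{a-1}e^{ik_ay}$ times the $(N-1)$-particle function (5) with $k_a$ omitted. Note that $w_a$ depends on $k_a$ only through $e^{ik_ay}$.

The jump vanishes when all $q_a$ lie in $\Gamma=(2\pi/L)[\mathbb Z+(N-1)/2]$. The eigenstates are

$$
\psi_q(c)=Z^{-1/2}u(k(q);x),\qquad q_1<\dots<q_N,\quad q_a\in\Gamma .\tag{9}
$$

For $0<c<\infty$ they form a complete orthogonal set [4], and they have unit norm by the Gaudin-Korepin formula [19]. We check the normalization independently in Sec. III. As $c\to\infty$ they converge uniformly to the Slater determinants $\psi_q(\infty)=L^{-N/2}\det[e^{iq_ax_j}]$.

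The pseudoparticle operators $b_q^\dagger$, $b_q$ of Ref. [5] fill and empty the levels in the label of Eq. (9), so their matrix elements in this basis do not depend on $c$. Let $\mathcal D=c\,d/dc$ at fixed $q$. The canonical transformation and its generator are defined by

$$
W(c,c')\,\psi_q(c')=\psi_q(c),\qquad A\psi_q=\mathcal D\psi_q .\tag{10}
$$

We need a few elementary estimates. The matrix $G-1$ is a graph Laplacian with positive weights. Hence $R$ has nonnegative entries, and its rows sum to one. The equation $RG=1$ reads $R_{ab}G_{bb}=\delta_{ab}+L^{-1}\sum_{e\neq b}R_{ae}K(k_{eb})$. Since $K\le2/c$, it gives

$$
0\le R_{ab}\le\delta_{ab}+\frac{2}{\gamma N}.\tag{11}
$$

Since $c\,\partial_c\theta=-kK$, Eq. (6) implies

$$
\mathcal D=c\,\partial_c+v\cdot\nabla_k,\qquad v=(1-R)k=R(G-1)k,\qquad |v_a|\le n.\tag{12}
$$

Here $\partial_c$ is taken at fixed $k$, and the bound follows from $|kK(k)|\le1$.

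Finally, $\mathcal DE=2k\cdot(1-R)k$ and $0\le1-R\le G-1$. Using either $k^2K\le2c$ or $K\le2/c$ in Eq. (7), we find

$$
0\le\mathcal DE\le\min\{2cnN,\ 4E/\gamma\}.\tag{13}
$$

## III. THE GENERATOR OF THE TRANSFORMATION

Let $\Lambda=\sum_{a,b}\partial_{k_a}R_{ab}\,\partial_{k_b}=\sum_a\partial_{k_a}\partial_{q_a}$. We define $\Omega$ by

$$
\boxed{\ \Omega\,\psi_q=\omega_q\equiv\frac{1}{4\sqrt Z}\Big(\sum_jx_j^2+\Lambda\Big)u(k;x)\Big|_{k=k(q)}\ }\tag{14}
$$

The derivatives are taken before the rapidities are set to their quantized values. Since $-i\partial_{k_a}$ is the position conjugate to $k_a$, the operator $4\Omega$ is the moment of inertia of the bosons minus that of the rapidities, the latter measured with the metric $R$.

Our first result is that *for every $c>0$ and every eigenstate, $\omega_q$ belongs to the domain of $H$ and*

$$
\boxed{\ \mathcal D\psi_q=-(H-E_q)\,\omega_q,\qquad\text{that is,}\qquad A=[\Omega,H].\ }\tag{15}
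$$

We first verify the boundary conditions. Equation (3) holds for all $k$, so it holds for $\Lambda u$. It holds for $|x|^2u$ because $(\partial_{x_{j+1}}-\partial_{x_j})|x|^2$ vanishes at contact.

Neither term is periodic by itself. For $q_a\in\Gamma$ put $\epsilon_a=e^{-iLq_a/2}$. Then $s(q_a)=s''(q_a)=0$ and $s'(q_a)=iL\epsilon_a$. The two values of $|x|^2$ in Eq. (4) differ by $2Ly$, so that

$$
J(|x|^2u)=2Ly\sum_a\epsilon_aw_a .
$$

For the second term we use the product rule $\Lambda(sw)=(\Lambda s)w+2\nabla_ks\cdot R\nabla_kw+s\Lambda w$. Here $\Lambda s(q_a)=s''(q_a)G_{aa}=0$. Moreover, $\nabla_kq_a$ is the $a$th row of $G$, whence $\nabla_ks\cdot R\nabla_kw_a=s'(q_a)\,\partial_{k_a}w_a$. Since $\partial_{k_a}w_a=iyw_a$, Eq. (8) gives

$$
J(\Lambda u)=-2Ly\sum_a\epsilon_aw_a .\tag{16}
$$

The two jumps cancel *exactly*, and $\omega_q$ is in the domain of $H$.

Next we evaluate $H\omega_q$. Applying $\Lambda$ to the equation $-\Delta u=Eu$ gives

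$$
(-\Delta-E)\Lambda u=4(Rk)\cdot\nabla_ku+2\,[\nabla_k\cdot(Rk)]\,u,
$$

while $(-\Delta-E)|x|^2u=-2Nu-4x\cdot\nabla_xu$. The sum is

$$
(-\Delta-E)(|x|^2+\Lambda)u=-4\big[x\cdot\nabla_x-(Rk)\cdot\nabla_k\big]u-2(\nabla_k\cdot v)\,u.\tag{17}
$$

The function $u$ depends only on the products $k_ax_j$ and the ratios $k_a/c$, so $c\,\partial_cu=(x\cdot\nabla_x-k\cdot\nabla_k)u$. Also, Liouville's formula for the flow (12) gives $\mathcal D\ln\det(\partial k/\partial q)=\nabla_k\cdot v$. Therefore

$$
\mathcal Du=\big[x\cdot\nabla_x-(Rk)\cdot\nabla_k\big]u,\qquad \mathcal D\ln Z=-\nabla_k\cdot v.\tag{18}
$$

The right side of Eq. (17) is thus $-4Z^{1/2}\mathcal D(Z^{-1/2}u)$. This proves Eq. (15).

The derivation has not used the norms of the states, and it provides a check on them. From Eq. (15),

$$
\mathcal D\langle\psi_p,\psi_q\rangle=(E_q-E_p)\big[\langle\psi_p,\omega_q\rangle-\langle\omega_p,\psi_q\rangle\big].\tag{19}
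$$

For $p=q$ the norm is independent of $c$, and it equals one at $c=\infty$.

Differentiating the eigenvalue equation in its weak form gives, for $g\in\mathcal Q$,

$$
h(g,\mathcal D\psi_q)-E_q\langle g,\mathcal D\psi_q\rangle=(\mathcal DE_q)\langle g,\psi_q\rangle-cV(g,\psi_q).\tag{20}
$$

With $g=\psi_p$ this becomes

$$
cV(\psi_p,\psi_q)=\delta_{pq}\,\mathcal DE_q+(E_p-E_q)^2\langle\psi_p,\Omega\psi_q\rangle .\tag{21}
$$

Hence the part of the interaction which changes the pseudoparticle occupancies is the *double* commutator $[H,[H,\Omega]]$. A factor $(E_p-E_q)^2$ also appears, at equal total momenta, in the determinant formula of Piroli and Calabrese [10]. Equation (14) identifies the operator which multiplies it, and this allows us to bound it.

## IV. BOUNDS AT ALL ENERGY SCALES

Besides $A$ and $\Omega$ we consider the operator $\Xi$ defined by $\Xi\psi_q=\mathcal D\omega_q$. Our second result is that *these operators extend from finite combinations of eigenstates to bounded operators on $L^2(S)$, with*

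$$
\|A\|\le CN^2,\qquad\|\Omega\|\le CNL^2,\qquad\|\Xi\|\le CN^3L^2.\tag{22}
$$

Estimating the $N!$ terms of Eq. (5) one by one would give factorially large bounds. Instead we convert sums over eigenstates into integrals over rapidities, on which derivatives are easily controlled.

Let $\mathcal P$ be the space of Fourier transforms of smooth functions with compact support in the open cube $(-L/2,L/2)^N$. It is closed under differentiation and under multiplication by polynomials. Put

$$
M_c(k)=\prod_{a<b}(c^2+k_{ab}^2),\qquad \|g\|_c^2=\int_{\mathbb R^N}\frac{d^Nk}{(2\pi)^N}\frac{|g(k)|^2}{M_c(k)} .
$$

For every $g\in\mathcal P$ and $c>0$ we have the exact quadrature rule

$$
\sum_{q\in\Gamma^N}\frac{|g|^2}{M_cZ}\bigg|_{k=k(q)}=\|g\|_c^2 ,\tag{23}
$$

in which the pseudomomenta are unrestricted. Poisson summation along the BA map, and rules of this kind, appear in Refs. [20]. We include a proof because we need it for functions without permutation symmetry.

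The summand is a Schwartz function of $q$, since $k(q)-q$ is bounded together with all its derivatives. By Poisson's formula and $d^Nq=\det G\,d^Nk$, the sum equals

$$
\sum_{m\in\mathbb Z^N}\pm\int\frac{d^Nk}{(2\pi)^N}\,g(k)\,\overline{g(\bar k)}\;e^{iLm\cdot k}\prod_{a<b}\frac{e^{i(m_a-m_b)\theta(k_{ab})}}{c^2+k_{ab}^2}.\tag{24}
$$

The term $m=0$ is $\|g\|_c^2$. For $m\ne0$ we shift $k\to k+itm$ with $t>0$. If $p=m_a-m_b\ge1$, the corresponding factor is $(c+ik_{ab})^{p-1}/(c-ik_{ab})^{p+1}$. It is holomorphic and bounded by $c^{-2}$ for $\operatorname{Im}k_{ab}\ge0$, which is the direction of the shift. The case $p\le-1$ is symmetric, and for $p=0$ the variable $k_{ab}$ stays real. By the Paley-Wiener estimate, the shifted integral is at most a constant times $\exp[t(L'\sum_a|m_a|-L\sum_am_a^2)]$ for some $L'<L$. Letting $t\to\infty$ shows that it vanishes, which proves Eq. (23).

We now bound a derivative with respect to one rapidity. Fix the other rapidities, and let $P(z)=\prod_{b\ne a}(z-k_b+ic)$. As a function of $k_a=z$, the product $e^{iLz/2}g/P$ belongs to the Hardy space of the upper half plane. Its $L^2$ norm on any horizontal line is therefore at most that on the real axis. For real $z$ we also have $|P(z+\zeta)|\le(1+|\zeta|/c)^N|P(z)|$. Together these facts give

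$$
\|g(\cdot+\zeta e_a)\|_c\le e^{(L/2+N/c)|\zeta|}\,\|g\|_c
$$

for $\operatorname{Im}\zeta\ge0$. Replacing $ic$ by $-ic$ and $L$ by $-L$ in the Hardy function gives the same bound for $\operatorname{Im}\zeta\le0$. Cauchy's formula on the circle $|\zeta|=(L/2+N/c)^{-1}$ yields the Bernstein-type inequality

$$
\|\partial_{k_a}g\|_c\le e\,(L/2+N/c)\,\|g\|_c\le CL\,\|g\|_c .\tag{25}
$$

To treat the derivative with respect to the coupling, take $f\in C_c^\infty(S)$ and put $F=\langle f,u\rangle$ and $g=M_c^{1/2}F$. Since $e^{-i\theta/2}=(c-ik)/\sqrt{c^2+k^2}$, the function $g(k,c)$ is a polynomial in $c$ of degree at most $d=N(N-1)/2$, with coefficients in $\mathcal P$. It is antisymmetric in $k$. Equation (23) and the completeness of the states (9) give

$$
\|g(\cdot,c)\|_c^2=N!\,\|f\|^2\qquad\text{for all }c>0.\tag{26}
$$

For distinct rapidities let $\zeta_{ab}=|k_{ab}|^{1/2}e^{-i\pi/4}$ and

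$$
P_k(z)=\prod_{a<b}(z-\zeta_{ab})(z+\bar\zeta_{ab}).
$$

This polynomial has degree $2d$, its zeros lie in the lower half plane, and $|P_k(z)|^2=M_{z^2}(k)$ for real $z$. Thus $g(k,z^2)/P_k(z)$ is bounded and holomorphic in the upper half plane. Its squared modulus is at most the Poisson integral of its squared boundary values. Integrating over $k$ and using Eq. (26), we obtain

$$
\int\frac{d^Nk}{(2\pi)^N}\Big|\frac{g(k,z^2)}{P_k(z)}\Big|^2\le N!\,\|f\|^2,\qquad \operatorname{Im}z>0 .
$$

All zeros of $P_k$ are at a distance at least $z_0/\sqrt2$ from $z_0=\sqrt c$. Comparing $P_k(z)$ with $P_k(z_0)$, we find

$$
\|g(\cdot,z^2)\|_c\le\big(1+\sqrt2\,|z-z_0|/z_0\big)^{2d}\sqrt{N!}\,\|f\| .
$$

The same holds in the lower half plane, where one uses the conjugate zeros. We apply Cauchy's formula on a circle of radius $z_0/(2\sqrt2\,d)$ and note that $c\,\partial_c=(z_0/2)\partial_z$. The result is

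$$
\|c\,\partial_cg\|_c\le\sqrt2\,e\,d\,\sqrt{N!}\,\|f\|\le2N^2\sqrt{N!}\,\|f\| .\tag{27}
$$

Let $\partial_{\mathbf a}=\partial_{k_{a_1}}\!\cdots\partial_{k_{a_r}}$ with $r\le3$, and let $\nu=0$ or $1$. We have $|c\,\partial_c\ln M_c|\le N^2$. For $r\ge1$ we have $|(c\,\partial_c)^\nu\partial_{\mathbf a}\ln M_c|\le CN/c^r\le CL^r$, since fewer than $N$ factors of $M_c$ contain $k_{a_1}$. We apply Leibniz's rule to $F=gM_c^{-1/2}$, and then Eqs. (23) and (25)–(27) to each term. This gives

$$
\sum_{q\in\Gamma^N}Z^{-1}\big|(c\,\partial_c)^\nu\partial_{\mathbf a}F\big|^2\le C\,N!\,L^{2r}N^{4\nu}\|f\|^2 .\tag{28}
$$

The factor $N!$ is removed by symmetry. Consider an operator of the form

$$
B\psi_q=Z^{-1/2}\sum_{\mathbf a}t_{\mathbf a}(q)\,(c\,\partial_c)^\nu\partial_{\mathbf a}u,\qquad|t_{\mathbf a}(q)|\le\tau_{\mathbf a},
$$

where the numbers $\tau_{\mathbf a}$ do not depend on $q$ and are invariant under relabeling of the rapidities. By the Schwarz inequality,

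$$
|\langle f,B\psi_q\rangle|^2\le\Big(\sum_{\mathbf a}\tau_{\mathbf a}\Big)\sum_{\mathbf a}\tau_{\mathbf a}Z^{-1}\big|(c\,\partial_c)^\nu\partial_{\mathbf a}F\big|^2 .
$$

The right side is a symmetric function of $q$. Its sum over ordered $q$ is therefore at most $1/N!$ times its sum over $\Gamma^N$. Since the functions $f$ are dense and the $\psi_q$ are orthonormal, Eq. (28) gives

$$
\|B\|\le C\,L^rN^{2\nu}\sum_{\mathbf a}\tau_{\mathbf a}.\tag{29}
$$

It remains to estimate the coefficients. The derivatives $\partial_{k_a}G_{be}$ are totally symmetric in $a,b,e$, so that

$$
\Lambda=\sum_{a,b}R_{ab}\,\partial_{k_a}\partial_{k_b}+\sum_b\mu_b\,\partial_{k_b},\qquad
\mu_b=-\frac1L\sum_{a,e}R_{ba}K'(k_{ae})\,(R_{aa}+R_{ee}-2R_{ae}).\tag{30}
$$

By homogeneity and Eq. (12), $K(k_{ab})$ and $\mathcal DK(k_{ab})$ are bounded by $C/c$, while $K'(k_{ab})$ and $\mathcal DK'(k_{ab})$ are bounded by $C/c^2$. The class of matrices with entries bounded by $C(\delta_{ab}+1/N)$ is closed under products. It contains $R$, by Eq. (11), and $\mathcal DG$, and hence also $\mathcal DR=-R(\mathcal DG)R$. It follows that

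$$
|\mu_b|+|\mathcal D\mu_b|\le C/n,\qquad|\mathcal D\ln Z|=|\operatorname{Tr}R\,\mathcal DG|\le CN .
$$

We can now read off Eq. (22) from Eq. (29). In $\Omega$, multiplication by $|x|^2$ contributes at most $NL^2$, and the two terms of Eq. (30) contribute $CNL^2$ and $CL^2$. For the generator,

$$
A\psi_q=Z^{-1/2}\big[c\,\partial_c+v\cdot\nabla_k-\tfrac12(\mathcal D\ln Z)\big]u ,
$$

and the three terms contribute $CN^2$, $CNnL=CN^2$, and $CN$. Finally,

$$
4\,\Xi\psi_q=|x|^2A\psi_q+Z^{-1/2}\Big[(c\,\partial_c+v\cdot\nabla_k)\Lambda u-\tfrac12(\mathcal D\ln Z)\Lambda u\Big].
$$

The first term contributes $CN^3L^2$. When $\mathcal D$ acts on the derivatives of $u$ in Eq. (30), it multiplies the bound $CNL^2$ by $C(N^2+NnL)$. The terms containing $\mathcal DR$, $\mathcal D\mu$, and $\mathcal D\ln Z$ contribute at most $CN^2L^2$. This completes the proof of Eq. (22).

In particular, the finite transformation is the ordered exponential of the generator (15),

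$$
W(c,c')=\mathrm P\exp\int_{c'}^{c}\frac{d\tilde c}{\tilde c}\,A(\tilde c).\tag{31}
$$

Its Dyson series converges *in operator norm* for all $0<c,c'<\infty$, and $\|W(c,c')-1\|\le CN^2|\ln(c/c')|$.

## V. OPTIMALITY OF THE BOUNDS

We now show that *for each $\gamma>0$ there is $\kappa(\gamma)>0$ such that, for all sufficiently large $N$,*

$$
\|A\|\ge\kappa N^2,\qquad\|\Omega\|\ge\kappa NL^2 .\tag{32}
$$

The idea is that a compressed cloud of bosons keeps an excess of interaction energy for a time proportional to $L$.

Let $f_t=e^{-iHt}f$ with $\|f\|=1$, and put $\xi(t)=\langle f_t,\Omega f_t\rangle$. Equations (13), (15), and (21) give

$$
\dot\xi=-i\langle f_t,Af_t\rangle,\qquad
\ddot\xi=\sum_q|\langle\psi_q,f\rangle|^2\,\mathcal DE_q-cV(f_t,f_t)\le c\,[\,2nN-V(f_t,f_t)\,].\tag{33}
$$

This holds for finite combinations of eigenstates. It extends to all $f\in\mathcal Q$, because approximation in the form norm is uniform in $t$.

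We place all bosons in one smooth orbital of fixed shape supported in $|x|\le\eta L/2$, with $\eta<1/3$, and write $\rho=n/\eta$. The energy is at most a constant times $N/(\eta L)^2+c\rho N$. For $N^2\ge1/(\eta\gamma)$ it is therefore at most $\mathcal E=C_0c\rho N$, with $C_0$ an absolute constant. The same number bounds the kinetic energy at all times.

Let $0\le w\le1$ be a smooth function which vanishes on the support of the orbital, equals one outside $I=[-3\eta L/2,3\eta L/2]$, and has $|w'|\le2/(\eta L)$. The continuity equation and the Schwarz inequality give

$$
\Big|\frac{d}{dt}\Big\langle\sum_jw(x_j)\Big\rangle\Big|\le\frac{4\sqrt{N\mathcal E}}{\eta L}.
$$

Hence the mean number of bosons in $I$ is at least $3N/4$ up to the time $t_*=\eta L/(16\sqrt{C_0c\rho})$.

Put $\ell=12/\rho$. At most $|I|/\ell=N/4$ of the gaps between consecutive bosons in $I$ have length $\ell$ or more. The mean number of gaps shorter than $\ell$ is thus at least $N/2-1\ge N/3$.

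On the other hand, fix all coordinates except $x_j$, and let $x_j$ run over the part of its allowed interval which lies within $\ell$ of $x_{j+1}$. On this interval,

$$
\int|f_t|^2dx_j\le2\ell\,|f_t|^2\big|_{x_j=x_{j+1}}+2\ell^2\int|\partial_{x_j}f_t|^2dx_j .\tag{34}
$$

Integrating over the other coordinates and summing over $j$ gives $N/3\le2\ell V(f_t,f_t)+2\ell^2\mathcal E$. Therefore

$$
V(f_t,f_t)\ge nN\Big(\frac1{72\eta}-12C_0\gamma\Big),\qquad0\le t\le t_* .\tag{35}
$$

We choose $\eta$, depending only on $\gamma$, so that the bracket equals $3$. Then $\ddot\xi\le-cnN$ on $[0,t_*]$, and

$$
2\|A\|\ge|\dot\xi(t_*)-\dot\xi(0)|\ge cnN\,t_*,
$$

$$
4\|\Omega\|\ge|\xi(0)-2\xi(t_*/2)+\xi(t_*)|\ge cnN\,t_*^2/4 .
$$

Since $c=\gamma n$, and $t_*$ is $L/n$ times a function of $\gamma$, this proves Eq. (32).

## VI. BOSONS, PSEUDOPARTICLES, AND ADIABATIC CONTINUITY

Let the coupling change from $c_0$ to $c_1$ in a time $T$, according to $c(t)=c_0e^{\lambda(t/T)}$. Here $\lambda$ is any twice continuously differentiable function on $[0,1]$ with $\lambda(0)=0$, and $c(t)\ge\gamma_0n$ throughout. We measure the shape of the ramp by

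$$
\mathcal J=|\lambda'(0)|+|\lambda'(1)|+\int_0^1\big(|\lambda''|+\lambda'^2\big)ds .
$$

The forms (2) have a fixed domain and are twice continuously differentiable in $t$. By Kisyński's theorem [21] they generate a unitary propagator $U(t,t')$ which preserves $\mathcal Q$ and solves the Schrödinger equation weakly there. We write $U_T=U(T,0)$. Let $\Theta$ be the operator with eigenvectors $\psi_q(c_0)$ and eigenvalues $\int_0^1E_q(c_0e^{\lambda(s)})\,ds$.

Our third result is that *on the whole $N$-boson Hilbert space*

$$
\boxed{\ \big\|U_T-W(c_1,c_0)\,e^{-iT\Theta}\big\|\le\varepsilon_T\equiv C\mathcal J\,\frac{N^3L^2}{T}.\ }\tag{36}
$$

Adiabatic theorems rest on solving a commutator equation for the generator [11,22]. Without a gap one can normally solve it only approximately. Here Eq. (15) is an exact solution.

Put $\beta=\dot c/c$ and

$$
\varphi_q(t)=e^{-i\int_0^tE_q}\,(\psi_q-i\beta\omega_q),
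$$

with the states evaluated at $c(t)$. This vector lies in the domain of $H(t)$. When we insert it into the Schrödinger equation, the terms $i\beta\mathcal D\psi_q$ and $i\beta(H-E_q)\omega_q$ cancel by Eq. (15). What remains is

$$
(i\partial_t-H)\varphi_q=e^{-i\int_0^tE_q}\,(\dot\beta\,\Omega+\beta^2\,\Xi)\,\psi_q .\tag{37}
$$

For a finite combination $\varphi=\sum_q a_q\varphi_q$ with $\sum_q|a_q|^2=1$, the norm of the right side is at most $|\dot\beta|\,\|\Omega\|+\beta^2\|\Xi\|$. We differentiate $\langle U(t,T)g,\varphi(t)\rangle$ for $g\in\mathcal Q$ and integrate over time. This gives

$$
\|U_T\varphi(0)-\varphi(T)\|\le\int_0^T\big(|\dot\beta|\,\|\Omega\|+\beta^2\|\Xi\|\big)\,dt .
$$

Removing the corrections $-i\beta\omega_q$ at the two ends costs at most $(|\beta(0)|+|\beta(T)|)\sup\|\Omega\|$. Since $\beta=\lambda'/T$, Eq. (22) now gives Eq. (36).

No information on level spacings or crossings has entered. If $O(c)$ is any bounded function of the pseudoparticle occupancies $b_q^\dagger b_q$, then

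$$
\|U_T\,O(c_0)\,U_T^\dagger-O(c_1)\|\le2\varepsilon_T\|O\| .
$$

At fixed density, a time $T\gg N^5/n^2$ thus preserves the *joint* distribution of all the occupancies, for every initial state.

The dynamical phases can be removed by an echo, in the manner of Berry-phase measurements [23]. The product $We^{-iT\Theta}\cdot e^{2iT\Theta}W^\dagger\cdot We^{-iT\Theta}$ equals $W$. Therefore

$$
\big\|W(c_1,c_0)-U_T\,U_{2T}^\dagger\,U_T\big\|\le3\varepsilon_T .\tag{38}
$$

The three propagators are time-ordered exponentials of the Hamiltonian (1). They contain boson fields only, and make no reference to the BA equations.

It remains to connect $c_0$ with Girardeau's point. Taking $g=\omega_q$ in Eq. (20) and using Eq. (15) gives

$$
\|A\psi_q\|^2=cV(\omega_q,\psi_q)-(\mathcal DE_q)\langle\omega_q,\psi_q\rangle .
$$

By Eq. (13), $E_q$ increases with $c$ to $|q|^2$, and $cV(\psi_q,\psi_q)=\mathcal DE_q\le4|q|^2/\gamma$. For $\gamma\ge1$ we also have

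$$
cV(\omega_q,\omega_q)\le h(\omega_q,\omega_q)\le E_q\|\Omega\|^2+\|\Omega\|\,\|A\|\le CN^2L^4|q|^2,
$$

where we used $L^2|q|^2\ge N$. The Schwarz inequality for the positive form $V$ then gives $\|A\psi_q\|^2\le CNL^2|q|^2\gamma^{-1/2}$. Integration over $\ln c$ yields, with an absolute constant,

$$
\|\psi_q(c)-\psi_q(\infty)\|\le C\,N^{1/2}L\,|q|\,\gamma^{-1/4},\qquad\gamma\ge1 .\tag{39}
$$

Hence $W(c,c_0)$ converges strongly, as $c_0\to\infty$, to the unitary operator $W(c,\infty)$ which maps Slater determinants onto the states (9).

Let $\chi(x)$ be the Jordan-Wigner fermion field, which acts on the antisymmetric continuation of wave functions from $S$. The pseudoparticle-pseudohole operators of Ref. [5], which generate all the $N$-boson eigenstates from the ground state, are

$$
b_p^\dagger b_{p'}=W(c,\infty)\Big[\frac1L\int dx\,dy\;e^{i(px-p'y)}\chi^\dagger(x)\chi(y)\Big]W(c,\infty)^\dagger,\tag{40}
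$$

for $p,p'\in\Gamma$, with

$$
W(c,\infty)=\operatorname*{s-lim}_{c_0\to\infty}\ \lim_{T\to\infty}U_T\,U_{2T}^\dagger\,U_T .
$$

Here the ramp runs from $c_0$ to $c$, and the inner limit holds in norm. The same conjugation, applied in each sector of fixed $N$, gives the operators which add or remove one pseudoparticle. These also involve the collective shift of $\Gamma$ by $\pi/L$ described in Ref. [5].

The construction is quantitative. To obtain a given eigenstate within an error $\delta$, up to a phase, we start from its Slater determinant at $c_0/n\sim(N^{1/2}L|q|/\delta)^4$. We then lower the coupling exponentially, so that $\mathcal J=2|\ln(c_0/c)|+\ln^2(c_0/c)$. By Eqs. (36) and (39), a time of order $\mathcal JN^3L^2/\delta$ is enough.

## VII. CONCLUDING REMARKS

We have found the generator of the transformation between the bosons of the repulsive $\delta$-function gas and its pseudoparticles. It is the commutator of the Hamiltonian with the difference of two moments of inertia. Neither moment is compatible with the periodic boundary conditions, but their difference is, and this is why the formula holds on a finite ring.

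The pseudoparticle basis of Ref. [5] was defined by listing the eigenstates. It now obeys an explicit flow equation with a bounded generator, whose norm is of exact order $N^2$ at fixed $\gamma$. Landau's adiabatic continuity holds for this liquid at all energies and in operator norm, with a time polynomial in the number of bosons.

Some limits of these results should be kept in mind. The closed form is that of the generator, through its action on BA states. The finite transformation is given by the convergent expressions (31) and (38), and not by a finite polynomial in the fields. We have proved that the orders of $\|A\|$ and $\|\Omega\|$ are optimal, but we do not claim this for the time $N^3L^2$. The constants are not uniform as $\gamma_0\to0$. Attractive couplings, and the thermodynamic limit at a fixed duration of the ramp, are not covered.
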